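\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{corol}[theo]{Corollary}

\def\pf{\noindent{\bf Proof:}\ }
\def\no{\noindent}
\def\NN{{\mathcal N}}
\newcommand{\adj}[1]{\stackrel{#1}{\longrightarrow}}

\begin{document}

\title{Knot adjacency, fibering and a sharp genus bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kalfagianni and Lin proved that a knot $K$ cannot be fibered if it is $n$-adjacent, for some $n>1$, to a different fibered knot $K'$ with the same Alexander polynomial. We show that for $n\geq 3$ the hypothesis on the polynomial is superfluous and that $g(K)\geq g(K')+n$. Thus $2g(K)$ exceeds the degree of the Alexander polynomial by at least $2n$. The bound is attained for every $K'$ and every $n\geq 3$. It holds, more generally, whenever $K'$ has no cosmetic generalized crossing change, and it extends to $n=2$ with two kinds of exceptions. In particular, for $n\geq 3$ the least genus of a non-trivial knot that is $n$-adjacent to the unknot is exactly $n$.
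\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Alexander polynomial $\Delta_K(t)$ of a fibered knot $K$ is monic, and its degree $\delta(K)$ is twice the genus $g(K)$. So the non-negative integer
$$m(K):=2g(K)-\delta(K)$$
obstructs fibering, even when $K$ has the polynomial of a fibered knot. Knot Floer homology (\cite{Gh,Ni}) and twisted Alexander polynomials (\cite{FV}) are now known to decide whether a given knot is fibered. A criterion of a different kind, which applies to whole families of knots at once, was found by Kalfagianni and Lin in \cite{KL2}. Say that $K$ is $n$-adjacent to $K'$ if $K$ has $n$ generalized crossings such that changing any non-empty subset of them produces $K'$. Theorem 1.1 of \cite{KL2} concerns distinct knots $K,K'$ with $\Delta_K=\Delta_{K'}$ and $K'$ fibered. It states that if $K$ is $n$-adjacent to $K'$ for some $n>1$, then $K$ is not fibered, and neither is the 3-manifold $K(0)$ obtained by $0$-surgery on $K$.

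That theorem rests on Kalfagianni's inequality $g(K)>g(K')$ (\cite{K}), which gives $m(K)\geq 2$ however large $n$ is. The dependence of the genus on $n$ was studied first by Howards and Luecke (\cite{HL}). They proved $n\leq 3g(K)-1$ when $K'$ is the unknot and the crossings are ordinary, and they expected that this would not be sharp in higher genus. In \cite{KL1} the bound $n\leq 6g(K)-3$ is proved whenever $g(K)>g(K')$. For a fibered knot $K'$ these results give
$$g(K)\geq \max\Big\{g(K')+1,\ \frac{n+3}{6}\Big\}.$$
To our knowledge they have not been improved; see \cite{CDS} for a recent account.

Our aim here is to replace these estimates by the optimal one. Let $\NN$ be the class of knots that admit no cosmetic generalized crossing change (see Section 2). It contains the unknot (\cite{ST2}), the 2-bridge knots (\cite{To}) and all fibered knots (Theorem 5.2 of \cite{K}). By a recent preprint of Lee (Theorem 1.2 of \cite{Le}) it also contains every knot whose double branched cover is an L-space, and so every alternating knot. The generalized cosmetic crossing conjecture predicts that it contains all knots.

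\begin{theo}\label{theo:main}
Let $K,K'$ be distinct knots, where $K'$ is fibered or, more generally, $K'\in\NN$. If $K$ is $n$-adjacent to $K'$ for some $n\geq 3$, then:

\no (a) $K$ and $K'$ have the same Alexander module.

\no (b) $g(K)\geq g(K')+n$.

\no (c) $m(K)\geq m(K')+2n$. In particular, $K$ is not fibered and $K(0)$ does not fiber over $S^1$.
\end{theo}

Equality of the Alexander polynomials is now a conclusion. For the unknot and ordinary crossings, that conclusion and the resulting obstruction to fibering are due to Askitas and Kalfagianni (\cite{AK}; see also \cite{LM}). Part (b) appears to be new even in that case.

The trefoil is 2-adjacent to the unknot, so Theorem \ref{theo:main} fails for $n=2$. However, the failure of (b) is confined to special knots. Below, composite knots count as satellites.

\begin{theo}\label{theo:two}
Let $K,K'$ be distinct knots with $K'\in\NN$, and suppose that $K$ is $2$-adjacent to $K'$. Then $g(K)\geq g(K')+2$, unless $g(K)=g(K')+1$ and one of the following holds:

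\no (i) $K'$ is trivial and $K$ is a 2-bridge knot.

\no (ii) $K'$ is non-trivial and $K$ is a satellite with winding number one.

\no In particular, if $\Delta_K=\Delta_{K'}$ then $m(K)\geq 2$, and if moreover $K$ is not a satellite then $m(K)\geq 4$.
\end{theo}

Every genus allowed by Theorem \ref{theo:main} occurs, and exception (ii) cannot be removed:

\begin{theo}\label{theo:sharp}
Let $K'$ be any knot.

\no (a) For all $d\geq n\geq 3$ there is a knot $K$ that is $n$-adjacent to $K'$ and has $g(K)=g(K')+d$.

\no (b) If $K'$ is non-trivial, there is a knot $K$ that is $2$-adjacent to $K'$ and has $\Delta_K=\Delta_{K'}$ and $g(K)=g(K')+1$.

\no In both cases the crossings can be taken to be ordinary.
\end{theo}

Taking $K'$ to be the unknot, we obtain the sharp form of the theorem of Howards and Luecke.

\begin{corol}\label{corol:unknot}
For $n\geq 3$, the least genus of a non-trivial knot that is $n$-adjacent to the unknot is $n$.
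\end{corol}

The bounds of \cite{HL,KL1} come from counting non-parallel arcs on one Seifert surface. We start from the same surface, but use it as the first term of a sequence of Seifert surfaces for $K'$. Each step frees one crossing from the surface and lowers the genus. When $n\geq 3$, the genus cannot reach $g(K')$ before all $n$ crossings have been freed. The outcome is an exact formula for $g(K)$, Theorem \ref{theo:formula}. For a single unknotting crossing, such a formula is implicit in the work of Kobayashi (\cite{Ko}) and of Scharlemann and Thompson (\cite{ST2}).

In Section 2 we state the formula and deduce Theorems \ref{theo:main} and \ref{theo:two} from it. In Section 3 we apply these theorems to an invariant introduced in \cite{KL2}. Section 4 contains the proof of the formula and Section 5 that of Theorem \ref{theo:sharp}. A short appendix supplies a cut-and-paste lemma used in Section 4.

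\section{Adjacency, genus and the Alexander polynomial}

Knots are smooth and oriented, and $\cong$ denotes isotopy. A {\em crossing disc} for a knot is an embedded disc $D\subset S^3$ whose interior meets the knot transversely in two points of opposite sign. A {\em generalized crossing change} is $1/q$-surgery on the {\em crossing circle} $\partial D$, for an integer $q\neq 0$. It inserts $|q|$ full twists in the two strands, and it is {\em ordinary} if $|q|=1$. The circle $\partial D$ is {\em nugatory} if it bounds a disc in the complement of the knot. The change is {\em cosmetic} if it preserves the isotopy class of the knot although $\partial D$ is not nugatory.

\begin{defi}\label{defi:adj}
We write $K\adj{n}K'$, and call $K$ $n$-adjacent to $K'$, if there are generalized crossing changes on $K$, along disjoint crossing discs $D_1,\dots,D_n$, such that performing any non-empty subset of them gives a knot isotopic to $K'$.
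\end{defi}

We will look at an adjacency from the side of $K'$. Put $N:=\{1,\dots,n\}$ and $L_i:=\partial D_i$. Let $J$ be the knot obtained by performing all $n$ changes; the $D_i$ are also crossing discs for $J$. For $I\subset N$, let $J_I$ be obtained from $J$ by undoing the changes indexed by $I$. Thus
$$J_N=K,\qquad J_I\cong K'\ \text{ for } I\neq N.$$
Call the adjacency {\em tame} if every $L_i$ is nugatory for $J$. If $n\geq 2$ and $K'\in\NN$, then the adjacency is tame, because $J_{\{i\}}\cong J$. This is the only way in which the class $\NN$ enters our proofs.

Let $E$ be the exterior of $J$. Each $P_i:=D_i\cap E$ is a pair of pants, bounded by $L_i$ and two meridians of $J$. A {\em crossing arc} is a properly embedded arc in some $P_i$ that joins its two meridians. Seifert surfaces for $J$ are connected and properly embedded in $E$, with boundary a longitude that meets each of these $2n$ meridians once. We need the following consequence of Gabai's theorem on Dehn filling (\cite{Ga1}).

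\begin{theo}[Theorem 2.1 of \cite{KL1}]\label{theo:KL}
If $K\adj{n}K'$ for some $n\geq 1$, then the least genus of a Seifert surface for $K$ disjoint from $L_1\cup\dots\cup L_n$ is $\max\{g(K),g(K')\}$.
\end{theo}

Here $K\cong K'$ is allowed. Let $g_I$ be the least genus of a Seifert surface for $J$ that misses $L_i$ for all $i\in I$. Twisting identifies these surfaces with the Seifert surfaces for $J_I$ that miss the same circles. For $I\neq\emptyset$ the knot $J_I$ is $|I|$-adjacent to $K'$, so Theorem \ref{theo:KL} gives
\begin{equation}\label{eq:gI}
g_I=g(K')\ \text{ for } I\neq N,\qquad g_N=\max\{g(K),g(K')\}.
\end{equation}
Finally, let $h$ be the least genus of a Seifert surface for $J$ that, for every $i$, misses some crossing arc in $P_i$. Clearly $h\geq g(K')$.

\begin{theo}\label{theo:formula}
Suppose that $K\adj{n}K'$ by a tame adjacency, with $n\geq 2$ and $K\not\cong K'$.

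\no (a) We have $g(K)>g(K')$.

\no (b) If $n\geq 3$, then $K$ and $K'$ have the same Alexander module.

\no (c) If $n\geq 3$, then $g(K)=h+n$.

\no (d) If $n=2$, $K'$ is non-trivial and $g(K)=g(K')+1$, then $K$ is a satellite with winding number one.
\end{theo}

For fibered $K'$, part (a) is Theorem 1.2 of \cite{K}, which is also derived from the absence of cosmetic crossings. We postpone the proof of Theorem \ref{theo:formula} to Section 4.

\smallskip
\no{\bf Proof of Theorem \ref{theo:main}:} The adjacency is tame, so (a) and (b) follow from Theorem \ref{theo:formula}(b),(c). They give $\delta(K)=\delta(K')$ and $m(K)\geq m(K')+2n>0$. Hence $K$ is not fibered. By Corollary 8.19 of \cite{Ga2}, a knot whose $0$-surgery fibers over $S^1$ is fibered. \qed

\smallskip
\no{\bf Proof of Theorem \ref{theo:two}:} By Theorem \ref{theo:formula}(a) we need only consider $g(K)=g(K')+1$. If $K'$ is non-trivial, apply Theorem \ref{theo:formula}(d). If $K'$ is trivial, apply Theorem 5.1 of \cite{KL}, by which a genus one knot that is 2-adjacent to the unknot is a 2-bridge knot. The last assertion follows because a non-trivial 2-bridge knot has non-trivial Alexander polynomial. \qed
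\smallskip

We do not know how to prove the genus bound without tameness. The equality of Alexander polynomials, on the other hand, needs no hypothesis on $K'$.

\begin{pro}\label{pro:alex}
Let $K,K'$ be any knots with $K\adj{n}K'$ for some $n\geq 3$. Then $\Delta_K=\Delta_{K'}$. In particular, if $g(K)>g(K')$ then $K$ is not fibered.
\end{pro}

\pf We use Conway's normalization of $\Delta$. Take a Seifert surface for $J$ missing all the $L_i$, of genus $s$ say, with Seifert matrix $V$. Let the column vector $v_i$ list the linking numbers of the basis curves with $L_i$. Twisting the surface shows that $J_I$ has Seifert matrix $V+\sum_{i\in I}r_iv_iv_i^T$, where the $r_i$ are non-zero integers.

Let $\omega\neq 1$ be a unit complex number with $\Delta_J(\omega)\neq 0$, and put $c:=|1-\omega|^2$. The Hermitian matrix $H:=(1-\omega)V+(1-\bar\omega)V^T$ has determinant $(-c)^s\Delta_J(\omega)\neq 0$. The corresponding matrix for $J_I$ is $H+c\sum_{i\in I}r_iv_iv_i^T$. Therefore, with $\lambda_{ij}:=v_i^TH^{-1}v_j=\overline{\lambda_{ji}}$,
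$$\frac{\Delta_{J_I}(\omega)}{\Delta_J(\omega)}=\det\big(\mathrm{Id}+c\,(r_i\lambda_{ij})_{i,j\in I}\big).$$
The left side is $1$ when $|I|\leq 2$. Taking $I=\{i\}$ gives $\lambda_{ii}=0$. Taking $I=\{i,j\}$ then gives $c^2r_ir_j|\lambda_{ij}|^2=0$. So all $\lambda_{ij}$ vanish, and $\Delta_K(\omega)=\Delta_J(\omega)$ for infinitely many $\omega$. If $g(K)>g(K')$, it follows that $m(K)>m(K')\geq 0$. \qed

\section{Bounding the degree of adjacency}

Let $K$ be a knot with monic Alexander polynomial. In Section 3 of \cite{KL2}, the invariant $\alpha(K)$ is defined as the largest $n>1$ for which $K$ is $n$-adjacent to a fibered knot $K'\not\cong K$ with $\Delta_{K'}=\Delta_K$. If there is no such $n$, then $\alpha(K):=0$. Proposition 3.1 of that paper shows that $\alpha(K)\leq 6g(K)-3$ for non-trivial $K$, and that $\alpha(K)=0$ when $m(K)=0$. We can now bound $\alpha$ in terms of $m$ alone.

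\begin{pro}\label{pro:alpha}
\no (a) We have $2\alpha(K)\leq m(K)$, unless $K$ is a satellite with $\alpha(K)=m(K)=2$.

\no (b) For every fibered knot $K'$ and every $n\geq 3$, there is a knot $K$ with the Alexander module of $K'$ such that $\alpha(K)=n$ and $m(K)=2n$.
\end{pro}

\pf Part (a) follows from Theorem \ref{theo:main}(c) if $\alpha(K)\geq 3$, and from Theorem \ref{theo:two} if $\alpha(K)=2$, since $m(K)$ is even. For (b), take $K$ from Theorem \ref{theo:sharp}(a) with $d=n$. By Theorem \ref{theo:main}(a) it has the Alexander module of $K'$, so $m(K)=2g(K)-2g(K')=2n$. We have $\alpha(K)\geq n$ by construction and $\alpha(K)\leq n$ by (a). \qed

\begin{remark}{\rm
For fibered $K'$, Section 5 of \cite{KL2} constructs knots $K_n\not\cong K'$ with $K_n\adj{n}K'$, each as the boundary of a surface of genus $g(K')+n$. Theorem \ref{theo:main} shows that these surfaces have minimal genus for $n\geq 3$. So the estimates in Theorem 1.2(b),(c) of \cite{KL2} become the equalities $g(K_n)=g(K')+n$ and $m(K_n)=2n$.}
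\end{remark}

\section{Lowering the genus}

In this section we prove Theorem \ref{theo:formula}. We fix a tame adjacency $K\adj{n}K'$ with $n\geq 2$, and put $g:=g(K')=g(J)$. The lemmas do not assume that $K\not\cong K'$. We recall two standard facts (see \cite{BZ}). If a Seifert surface $S$ has genus $g$, then it is incompressible, and both $\pi_1(S)$ and $\pi_1(E\setminus S)$ inject into $\pi_1(E)$. Also, the infinite cyclic cover $\widetilde E$ of $E$ has $H_2(\widetilde E)=0$.

We will use the following observation twice.
\smallskip

\no $(*)$ {\em If some $L_i$ bounds a disc in $E$ that misses the other crossing circles, then $K\cong K'$.}
\smallskip

\no Indeed, the surgery on $L_i$ is then a twist along this disc, which moves neither $J$ nor the other circles. Hence $J_N\cong J_{N\setminus\{i\}}$.

Let $a\subset P_i$ be a crossing arc. A thin regular neighborhood $P_i'$, in $P_i$, of the union of $a$ and the two meridians is a pair of pants, and the rest of $P_i$ is a collar of $L_i$. So there is an isotopy of $E$, supported near that collar, which carries $P_i'$ onto $P_i$. We refer to it as {\em expanding $a$}. It does not affect $\partial E$ or the other $P_j$.

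Call a Seifert surface $S$ for $J$ {\em standard} if, for every $i$, it is transverse to $P_i$ and to $L_i$, and $S\cap P_i$ is either
\smallskip

(I) a single crossing arc, or

(II) two arcs, each joining one of the meridians to $L_i$.
\smallskip

\no Let $T(S)\subset N$ be the set of indices of type (II). If a Seifert surface in general position misses $L_i$, then its intersection with $P_i$ contains a crossing arc. Expanding that arc moves the surface to one of type (I) at $i$. If a Seifert surface misses a crossing arc in $P_i$, then expanding that arc moves it to one of type (II) at $i$.

Conversely, let $S$ be standard and $i\in T(S)$. The two arcs of $S\cap P_i$ cut $P_i$ into a disc, so $S$ misses a crossing arc in $P_i$. Thus $h$ is the least genus of a standard surface with $T(S)=N$. Moreover, $S$ meets $L_i$ in two points of opposite sign, and these can be removed by adding a tube along $L_i$. Hence
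\begin{equation}\label{eq:tube}
g_N\leq g(S)+|T(S)|\quad\text{for every standard surface } S.
\end{equation}

For $I\subset N$, an {\em $I$-system} is a family of pairwise disjoint, properly embedded annuli $A_i=P_i\cup B_i\subset E$, $i\in I$, where $B_i$ is a disc with boundary $L_i$. These annuli are allowed to meet the $P_k$ with $k\notin I$.

\begin{lem}\label{lem:system}
If $g_I=g$, then there is an $I$-system. In particular, there is one for every $I\neq N$.
\end{lem}

\pf Take a Seifert surface $\Sigma$ of genus $g$ that meets each $P_i$, $i\in I$, in a single crossing arc. Let $M$ be the complement in $E$ of an open regular neighborhood of $\partial E\cup\Sigma$. The closure of this neighborhood meets $P_i$ in a thin pair of pants $P_i'$, which has a boundary curve $L_i'\subset\partial M$ isotopic to $L_i$. By tameness $L_i'$ is null-homotopic in $E$, and therefore in $M$. By Dehn's lemma it bounds a properly embedded disc $B_i'\subset M$. The curves $L_i'$ are disjoint, so exchanges of innermost discs make the $B_i'$ disjoint. Expanding the arcs $\Sigma\cap P_i$ carries the annuli $P_i'\cup B_i'$ to an $I$-system. The last assertion follows from \eqref{eq:gI}. \qed
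\smallskip

Given a standard surface $S$, call an annulus $A_i=P_i\cup B_i$ {\em clean} if it meets $S$ transversely in a single arc. Call a system clean if all its annuli are.

\begin{lem}\label{lem:clean}
Let $S$ be standard and suppose that $g_I=g$. Then either there is a clean $I$-system, or $S$ has a compressing disc that misses $P_i$ for all $i\in I$. If $g(S)=g$, the first alternative holds.
\end{lem}

\pf Choose an $I$-system that is transverse to $S$ and meets it in as few circles as possible. Since $\partial S$ meets each component of $\partial A_i$ once, $S\cap A_i$ has exactly one arc component $\alpha_i$. Every component of $S\cap P_i$ reaches $\partial E$, so it lies in $\alpha_i$. Hence each circle of $S\cap A_i$ lies in the interior of $B_i$ and bounds a subdisc of $B_i$. This subdisc misses $\alpha_i$.

Suppose that one of the circles bounds a disc in $S$, and let $F\subset S$ be an innermost such disc, with $\partial F\subset B_j$. The arcs $\alpha_i$ reach $\partial S$ and miss $\partial F$, so they miss $F$. Thus the interior of $F$ misses the whole system. Replace the subdisc of $B_j$ bounded by $\partial F$ with $F$, and push it off $S$. This gives an $I$-system with fewer circles, a contradiction.

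So if there are any circles, one that is innermost in some $B_j$ bounds a compressing disc for $S$ in the interior of $B_j$. This disc misses $P_i$ for all $i\in I$. \qed
\smallskip

The next lemma is the step that lowers the genus.

\begin{lem}\label{lem:descent}
Let $S$ be a standard surface with $g(S)>g$, and let $k\in N\setminus T(S)$. Then there is a standard surface $S'$ with $T(S')=T(S)\cup\{k\}$ and $g(S')<g(S)$.
\end{lem}

\pf Put $I:=N\setminus\{k\}$. It suffices to find a Seifert surface $S'$ and a nearby parallel copy $S^+$ of $S$ such that
\begin{equation}\label{eq:want}
\begin{gathered}
S'\cap S=\emptyset,\qquad g(S')<g(S),\qquad \partial S'=\partial S^+,\\
S'\cap P_i=S^+\cap P_i\ \text{ for all } i\in I.
\end{gathered}
\end{equation}
Indeed, such an $S'$ has the same type as $S$ at each $i\in I$. It also misses the crossing arc $S\cap P_k$, and expanding this arc makes $S'$ of type (II) at $k$. We apply Lemma \ref{lem:clean} to $S$ and $I$.

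Suppose first that $S$ has a compressing disc missing the $P_i$, $i\in I$. Take $S^+$ on the side of $S$ from which the disc leaves, and compress $S^+$ along the subdisc that it cuts off. Discard the closed component, if there is one. That component misses the $P_i$, $i\in I$, because each arc of $S^+\cap P_i$ reaches $\partial S^+$. The remaining surface satisfies \eqref{eq:want}.

Suppose next that there is a clean $I$-system. Each $A_i$, capped off with two meridian discs, is a sphere meeting $J$ in two points. So the $n-1$ annuli cut $E$ into the exteriors $E_1,\dots,E_n$ of knots $Q_1,\dots,Q_n$, possibly trivial, whose connected sum is $J$. The $n-1$ separating arcs $S\cap A_i$ cut $S$ into Seifert surfaces $R_v:=S\cap E_v$ for the $Q_v$. By additivity of the genus,
$$\sum_v g(R_v)=g(S)>g(J)=\sum_v g(Q_v).$$
Hence $g(R_v)>g(Q_v)$ for some $v$. By Lemma \ref{lem:disjoint}, there is a Seifert surface $R'\subset E_v$ for $Q_v$ that misses $R_v$ and has smaller genus. The curves $\partial R'$ and $\partial(S^+\cap E_v)$ are both essential in the open annulus $\partial E_v\setminus\partial R_v$. After an isotopy of $R'$ in $E_v\setminus R_v$, we may assume that they coincide. Replacing $S^+\cap E_v$ by $R'$ turns $S^+$ into a connected surface $S'$. It is orientable, being a union of orientable pieces along separating arcs. It agrees with $S^+$ on $\partial E$ and on every $A_i$, so it satisfies \eqref{eq:want}. \qed
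\smallskip

We now examine what happens if the genus reaches $g$ while some index is still of type (I). Let $\alpha,\alpha'$ be transverse, properly embedded arcs in a Seifert surface, with distinct endpoints. A {\em bigon} is an embedded disc bounded by a subarc of $\alpha$ and a subarc of $\alpha'$. We use the bigon criterion (see Section 1.2 of \cite{FM}): if there is no bigon, then a lift of $\alpha$ and a lift of $\alpha'$ to the universal cover meet at most once. In that case no subarc of $\alpha$ is homotopic to a subarc of $\alpha'$, and $\alpha'$ can be homotoped off $\alpha$ only if it already misses $\alpha$. Here and below, homotopies of arcs fix the endpoints.

\begin{lem}\label{lem:arcs}
Let $S$ be a standard surface of genus $g$ with $1\notin T(S)$, and put $\alpha_1:=S\cap P_1$.

\no (a) The arcs $S\cap A_2$, for all clean annuli $A_2=P_2\cup B_2$, lie in a single homotopy class in $S$.

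\no (b) There is a clean $\{2,\dots,n\}$-system such that none of the arcs $\alpha_j:=S\cap A_j$ forms a bigon with $\alpha_1$.

\no (c) If the class in (a) contains an arc disjoint from $\alpha_1$, then $K\cong K'$.
\end{lem}

\pf (a) Let $A_2,A_2'$ be clean, with arcs $\alpha_2,\alpha_2'$. These arcs have the same endpoints. Since $A_2$ is obtained from $P_2$ by attaching a disc, $\alpha_2$ is homotopic in $A_2$ to a path in $P_2\subset A_2'$. So the loop formed by $\alpha_2$ and $\alpha_2'$ is homotopic in $E$ to a loop in $A_2'$, and hence to a power of a meridian. The loop lies on $S$, so it has linking number zero with $J$, and the exponent is zero. As $\pi_1(S)$ injects into $\pi_1(E)$, the loop is null-homotopic in $S$.

(b) Clean $\{2,\dots,n\}$-systems exist by Lemma \ref{lem:clean}. Choose one whose arcs meet $\alpha_1$ transversely in as few points as possible. Suppose that there is a bigon, and let $F$ be innermost among the bigons that $\alpha_1$ forms with $\alpha_2,\dots,\alpha_n$. Say $F$ has a side on $\alpha_j$, $j\geq 2$. Since $\alpha_2,\dots,\alpha_n$ are disjoint, any of the arcs $\alpha_1,\dots,\alpha_n$ that entered $F$ would cut off a smaller bigon. So $F$ meets the system only in its side on $\alpha_j$.

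The corners of $F$ lie in $P_1$, hence outside $P_j$. Since $S$ is standard, $\alpha_j\setminus P_j$ is connected, so the whole side misses $P_j$. We may therefore push $B_j$ across $F$, by an isotopy that preserves $S$ and is supported away from $P_j$ and from the other annuli. The new system is clean and has two fewer intersection points with $\alpha_1$, a contradiction.

(c) Take a system as in (b). By (a) and the bigon criterion, $\alpha_2$ misses $\alpha_1$. Thus $B_2$ misses $\alpha_1\cup\partial E$, as well as $L_3,\dots,L_n$. Expanding $\alpha_1$ moves $B_2$ to a disc that is still bounded by $L_2$, and that misses $P_1$ and $L_3,\dots,L_n$. Now apply $(*)$. \qed

\begin{corol}\label{corol:stop}
Suppose that $n\geq 3$ and $K\not\cong K'$. Then every standard surface $S$ with $1\notin T(S)$ has $g(S)>g$.
\end{corol}

\pf Suppose that $g(S)=g$. Since $\{1,2\}\neq N$, Lemma \ref{lem:clean} gives a clean $\{1,2\}$-system $A_1,A_2$. Then $S\cap A_2$ is disjoint from $\alpha_1\subset A_1$, and Lemma \ref{lem:arcs}(c) gives $K\cong K'$. \qed
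\medskip

\no{\bf Proof of Theorem \ref{theo:formula}:}
(a) If $g_N=g$, then Lemma \ref{lem:system} gives an $N$-system, and $K\cong K'$ by $(*)$. So $g_N>g$, and \eqref{eq:gI} gives $g(K)=g_N>g$.
\smallskip

(b) Let $\widetilde Y$ be $\widetilde E$ with open tubular neighborhoods of all lifts $\ell$ of the circles $L_i$ removed. Let $\mu_\ell,\lambda_\ell$ be the lifts at $\ell$ of the meridian and the preferred longitude of $L_i$. The infinite cyclic covers for $J$ and for $K$ are obtained from $\widetilde Y$ by equivariant Dehn fillings. The slopes are $\mu_\ell$ for $J$, and have the form $\mu_\ell+r\lambda_\ell$ for $K$. So it is enough to show that each $\lambda_\ell$ vanishes in $H_1(\widetilde Y)$. Both Alexander modules are then the quotient of $H_1(\widetilde Y)$ by the $\mu_\ell$.

Let $\ell$ be a lift of $L_i$. Take an embedded disc $B\subset E$ bounded by $L_i$, and its lift $\widetilde B$ bounded by $\ell$. Then $\lambda_\ell=\sum(\widetilde B\cdot\ell')\,\mu_{\ell'}$, where $\ell'$ runs over the lifts of the $L_j$ with $j\neq i$. Since $H_2(\widetilde E)=0$, the intersection numbers $\widetilde B\cdot\ell'$ do not depend on $B$. For each $j\neq i$, an $\{i,j\}$-system provides a disc $B$ that misses $L_j$. Hence all these numbers are zero.
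\smallskip

(c) Let $S_0$ be a standard surface of genus $g_N=g(K)$ with $T(S_0)=\emptyset$. Suppose that $0\leq r<n$, and that we have a standard surface $S_r$ with
$$T(S_r)=\{i\in N: i>n-r\},\qquad g(S_r)\leq g(K)-r.$$
Since $1\notin T(S_r)$, Corollary \ref{corol:stop} gives $g(S_r)>g$. So Lemma \ref{lem:descent}, with $k=n-r$, produces $S_{r+1}$. After $n$ steps we have $T(S_n)=N$, and hence $h\leq g(S_n)\leq g(K)-n$. The opposite inequality $g(K)=g_N\leq h+n$ follows from \eqref{eq:tube}.
\smallskip

(d) Let $S_0$ be as in (c); it has genus $g+1$. Lemma \ref{lem:descent} gives a standard surface $S$ of genus $g$ with $T(S)=\{2\}$. By Lemmas \ref{lem:clean} and \ref{lem:arcs}(b), there are clean annuli $A_1\supset P_1$ and $A_2\supset P_2$, not necessarily disjoint, whose arcs $\alpha_1,\alpha_2$ form no bigon. Consider pairs of properly embedded annuli $A_1',A_2'$, transverse to $S$ and to each other, with $\partial A_i'=\partial A_i$ and $A_i'\cap S=\alpha_i$. Choose such a pair with the fewest circles of intersection.

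We claim that every circle $c\subset A_1'\cap A_2'$ is a core of both annuli. Otherwise $c$ is null-homotopic in $E$, and so it bounds a disc in each annulus. Suppose that $c$ meets $S$. Its algebraic intersection number with $S$ is zero, so it has a subarc, with interior off $S$, that leaves $S$ and returns to it on the same side. Cutting $A_i'$ along $\alpha_i$ gives a rectangle, in which this subarc is homotopic to a subarc of $\alpha_i$. So a subarc of $\alpha_1$ is homotopic to a subarc of $\alpha_2$ in $E$, and hence in $S$. This contradicts the bigon criterion. Thus all such circles miss $S$, and so do the discs they bound in the annuli. An exchange of innermost discs then lowers the number of circles, which proves the claim.

By the claim, a regular neighborhood $U$ of $\partial E\cup A_1'\cup A_2'$ in $E$ is a circle bundle whose fibers are isotopic to meridians of $J$. Let $X$ be a component of $\overline{E\setminus U}$. Since $U$ is connected and closed surfaces separate $S^3$, the boundary of $X$ is a single torus. This torus contains a fiber. The fiber generates $H_1(E)$, so it also generates $H_1(X)\cong{\bf Z}$. If every such $X$ were a solid torus, the bundle structure would therefore extend over $E$. The meridian would then generate a normal subgroup of $\pi_1(E)$, so $\pi_1(E)$ would be cyclic and $J$ would be trivial. Hence some $X$ is the exterior of a non-trivial knot $C$. It misses $\partial E\cup\alpha_1\cup\alpha_2$, and $H_1(X)\to H_1(E)$ is an isomorphism.

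We now move $X$ off the crossing discs. Let $a\subset P_2$ be a crossing arc that misses $S$. Let $a'\subset A_2$ be a parallel copy of $\alpha_2$, so close to $\alpha_2$ that it misses $X$. The arcs $a'$ and $a$ are properly isotopic in $A_2\setminus\alpha_2$. Extend this isotopy to an isotopy of $E$ supported away from $S$, and apply it to $X$. Then $X$ misses $\partial E\cup\alpha_1\cup a$. After expanding $\alpha_1$ and $a$, it misses $P_1\cup P_2$.

Thus $V:=\overline{S^3\setminus X}$ is a solid torus with core $C$ that contains $J\cup D_1\cup D_2$, and $J$ has winding number one in $V$. Twisting along $D_1$ and $D_2$ shows that $K$ also lies in $V$ with winding number one. By Schubert's inequality for the genus of a satellite (see \cite{BZ}), we have $g(C)\leq g(J)<g(K)$. So $K$ is not a core of $V$, and it is a satellite of $C$. \qed

\section{Constructing the extremal knots}

In this section we prove Theorem \ref{theo:sharp}. The knots for part (a) come from the Brunnian construction of \cite{HL,AK,KL2}, and the argument that they are knotted is the one in Section 6 of \cite{HL}. The new point is the value of their genus.
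\smallskip

\no{\bf Proof of Theorem \ref{theo:sharp}(a):} A $d$-adjacency restricts to an $n$-adjacency for $n\leq d$, and the genus is additive. So it suffices to find a knot $K_0$ of genus $d$ that is $d$-adjacent to the unknot by ordinary crossings. We can then take $K:=K'\#K_0$.

Let $\beta$ be the pure braid on $d$ strands whose first $d-1$ strands are straight, and whose last strand represents
$$[x_1,[x_2,\dots,[x_{d-2},x_{d-1}]\dots]]$$
in the free group on their meridians $x_1,\dots,x_{d-1}$. Deleting any strand makes $\beta$ trivial. The closure of $\beta$ is not a trivial link, since its last component is not null-homotopic in the complement of the others.

Start with the closure of the trivial $d$-strand braid, with the braid itself inside a ball $W$. Let $G_1,\dots,G_d$ be the usual disjoint discs that it bounds. By joining a small disc to each $\partial G_i$ with a band, we obtain a disc $S$ that misses $W$ and meets each $G_i$ exactly in an arc $u_i\subset\partial S\cap\partial G_i$. Put $J:=\partial S$. The disc $S\cup G_1\cup\dots\cup G_d$ lies in a sphere. The disc $S^*$ complementary to $S$ in this sphere is bounded by $J$ and contains the arcs $a_i^0:=\overline{\partial G_i\setminus u_i}$. Choose thin disjoint crossing discs $D_i^0$ for $J$, transverse to the sphere, with $D_i^0\cap S^*=a_i^0$. Twisting along any of them turns $S^*$ into another disc, so it leaves $J$ unknotted.

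Now tie the braid $\beta$, with zero framing, in the strips $D_i^0\cap W$. This changes $D_i^0$ and $a_i^0$ into a crossing disc $D_i$ and an arc $a_i\subset D_i$. The circles $a_i\cup u_i$ form the closure of $\beta$. Let $K_0$ be obtained from $J$ by one full twist along each $D_i$. Any proper subfamily of the $D_i$ is carried to the corresponding subfamily of the $D_i^0$ by an isotopy supported in $W$. Hence $K_0$ is $d$-adjacent to the unknot. The adjacency is tame because the unknot is in $\NN$, and $h=0$ because $S$ misses the interiors of the $a_i$.

Suppose that $K_0$ is trivial. By \eqref{eq:gI}, $J$ then bounds a disc that meets each $D_i$ in a single arc. An arc in $D_i$ joining the two points of $J\cap D_i$ is unique up to isotopy, so we may take this arc to be $a_i$. Then all the circles $a_i\cup u_i$ lie on one disc and form a trivial link, a contradiction. So $K_0$ is non-trivial, and Theorem \ref{theo:formula}(c) gives $g(K_0)=d$. \qed
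\smallskip

The knots for part (b) are satellites of $K'$, with a two-clasp pattern similar to Mazur's.
\smallskip

\no{\bf Proof of Theorem \ref{theo:sharp}(b):} Let $J:=K'$, and let $S\subset E$ be a Seifert surface of genus $g=g(K')>0$. Write a collar of $\partial E$ as $Z\times S^1$, where the circles $\{z\}\times S^1$ are meridians and $S$ meets the collar in the annulus $Z=Z\times\{1\}$. Choose two arcs $u_1,u_2\subset\partial S$ whose interiors cover $\partial S$. Push the interior of $u_i$ into $Z$ to get a properly embedded arc $\alpha_i$, and put $A_i:=\alpha_i\times S^1$. Let $P_1\subset A_1$ and $P_2\subset A_2$ be thin regular neighborhoods of
$$\partial A_1\cup(\alpha_1\times\{1\})\quad\text{and}\quad\partial A_2\cup(\alpha_2\times\{-1\}),$$
respectively. They are disjoint, and meridian discs cap them off to crossing discs $D_1,D_2$ for $J$. Both crossing circles are nugatory, since $A_i\setminus P_i$ is an open disc. Let $K$ be obtained from $J$ by one full twist along each $D_i$. Then $K\adj{2}K'$ by a tame adjacency. The surface $S$ is standard, $T(S)=\{2\}$, and $A_2$ is clean. By \eqref{eq:tube}, we have $g_N\leq g+1$.

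Suppose that $g_N=g$. Lemma \ref{lem:clean} then gives a clean $\{1,2\}$-system. By Lemma \ref{lem:arcs}(a), $\alpha_2$ is homotopic in $S$ to an arc that misses $\alpha_1$. The endpoints of this arc lie in $u_1$, so it lies in the disc between $\alpha_1$ and $u_1$. It is therefore homotopic to $\overline{\partial S\setminus u_2}\subset u_1$. But $\alpha_2$ is also homotopic to $u_2$. So $\partial S$ is null-homotopic in $S$, which contradicts $g>0$. Hence $g_N=g+1$, and $g(K)=g+1$ by \eqref{eq:gI}.

The construction takes place in a tubular neighborhood of $K'$, in which $K$ has winding number one. By the satellite formula (see \cite{BZ}), $\Delta_K=\Delta_{K'}\Delta_{K^\circ}$, where $K^\circ$ is the result of the same construction applied to the unknot. For the unknot $S$ is a disc, so $\alpha_2$ is homotopic to $\overline{\partial S\setminus u_2}$, which misses $\alpha_1$. By Lemma \ref{lem:arcs}(c), $K^\circ$ is trivial. Thus $\Delta_K=\Delta_{K'}$. \qed

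\appendix
\section{Disjoint Seifert surfaces}

The following lemma is essentially known. The method is that of Scharlemann and Thompson (\cite{ST1}) and of Kakimizu (\cite{Ka}). We include a proof because we need the strict inequality.

\begin{lem}\label{lem:disjoint}
Let $S$ be a Seifert surface in the exterior $E$ of a knot $Q$. If $g(S)>g(Q)$, then $E\setminus S$ contains a Seifert surface for $Q$ of genus less than $g(S)$.
\end{lem}

\pf If $S$ is compressible, compress a parallel copy of $S$ on the side of the compressing disc, and discard any closed component. So assume that $S$ is incompressible, and let $S_k$, $k\in{\bf Z}$, be its lifts to the infinite cyclic cover $\widetilde E$.

By a {\em section} we mean a compact, connected, orientable, properly embedded surface $F\subset\widetilde E$ whose boundary is a single essential circle in the cylinder $\partial\widetilde E$, disjoint from all $\partial S_k$. For large $k$, the surfaces $F$ and $S_k$ together with an annulus in $\partial\widetilde E$ form a closed orientable surface. It bounds a compact region, since $H_2(\widetilde E)=0$. As $S_k$ separates $\widetilde E$, so does $F$. We name its two sides lower and upper, according to the half of $\partial\widetilde E$ they contain.

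Lifting a minimal genus Seifert surface gives a section of genus less than $g(S)$. Among all such sections transverse to $\bigcup_kS_k$, choose $F$ with the fewest circles of intersection. No such circle bounds a disc in any $S_k$. Otherwise we could surger $F$ along an innermost disc and keep the component with boundary, which removes a circle without raising the genus. Since each $S_k$ is $\pi_1$-injective, no circle bounds a disc in $F$ either.

Suppose that $F$ meets some $S_k$. Let $F_-$ be the frontier of the intersection of the lower sides of $F$ and $S_k$, and let $F_+$ be the frontier of the intersection of their upper sides. These surfaces are assembled from the pieces into which $F\cap S_k$ cuts $F$ and $S_k$, with each piece used once. So
$$\chi(F_-)+\chi(F_+)=\chi(F)+\chi(S).$$
Each of $F_\pm$ has exactly one boundary circle. No component is a sphere, since a sphere would contain a piece that is a disc bounded by a circle of $F\cap S_k$. Discarding closed components therefore does not lower $\chi$, and it leaves two sections whose genera add up to at most $g(F)+g(S)<2g(S)$. One of them has genus less than $g(S)$. Once pushed off $S_k$, it has fewer circles of intersection than $F$, a contradiction.

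Hence $F$ lies between two consecutive lifts of $S$, and it projects homeomorphically onto the required surface. \qed

\begin{thebibliography}{CDS}

\bibitem[AK]{AK} N. Askitas and E. Kalfagianni, {\em On knot adjacency}, Topology Appl. 126 (2002), 63--81.

\bibitem[BZ]{BZ} G. Burde and H. Zieschang, {\sl Knots}, de Gruyter Studies in Mathematics 5, Berlin, 1985.

\bibitem[CDS]{CDS} M. Campisi, B. Doleshal and E. Staron, {\em The $n$-adjacency graph for knots}, {\tt arXiv:2603.08597}.

\bibitem[FM]{FM} B. Farb and D. Margalit, {\sl A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem[FV]{FV} S. Friedl and S. Vidussi, {\em Twisted Alexander polynomials detect fibered 3-manifolds}, Ann. of Math. 173 (2011), 1587--1643.

\bibitem[Ga1]{Ga1} D. Gabai, {\em Foliations and the topology of 3-manifolds II}, J. Differential Geom. 26 (1987), 461--478.

\bibitem[Ga2]{Ga2} D. Gabai, {\em Foliations and the topology of 3-manifolds III}, J. Differential Geom. 26 (1987), 479--536.

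\bibitem[Gh]{Gh} P. Ghiggini, {\em Knot Floer homology detects genus-one fibred knots}, Amer. J. Math. 130 (2008), 1151--1169.

\bibitem[HL]{HL} H. Howards and J. Luecke, {\em Strongly $n$-trivial knots}, Bull. London Math. Soc. 34 (2002), 431--437. Cited from {\tt arXiv:math/0004183}.

\bibitem[Ka]{Ka} O. Kakimizu, {\em Finding disjoint incompressible spanning surfaces for a link}, Hiroshima Math. J. 22 (1992), 225--236.

\bibitem[K]{K} E. Kalfagianni, {\em Cosmetic crossing changes of fibered knots}, J. Reine Angew. Math. 669 (2012), 151--164.

\bibitem[KL]{KL} E. Kalfagianni and X.-S. Lin, {\em Knot adjacency and satellites}, Topology Appl. 138 (2004), 207--217.

\bibitem[KL1]{KL1} E. Kalfagianni and X.-S. Lin, {\em Knot adjacency, genus and essential tori}, Pacific J. Math. 228 (2006), 251--275. Cited from {\tt arXiv:math/0403024}.

\bibitem[KL2]{KL2} E. Kalfagianni and X.-S. Lin, {\em Knot adjacency and fibering}, Trans. Amer. Math. Soc. 360 (2008), 3249--3261. Cited from {\tt arXiv:math/0403026}.

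\bibitem[Ko]{Ko} T. Kobayashi, {\em Minimal genus Seifert surfaces for unknotting number 1 knots}, Kobe J. Math. 6 (1989), 53--62.

\bibitem[Le]{Le} S.-J. Lee, {\em Cosmetic crossings and the knot complement problem}, {\tt arXiv:2611.24532}.

\bibitem[LM]{LM} T. Lidman and A. H. Moore, {\em Adjacency of three-manifolds and Brunnian links}, {\tt arXiv:2308.06211}.

\bibitem[Ni]{Ni} Y. Ni, {\em Knot Floer homology detects fibred knots}, Invent. Math. 170 (2007), 577--608.

\bibitem[ST1]{ST1} M. Scharlemann and A. Thompson, {\em Finding disjoint Seifert surfaces}, Bull. London Math. Soc. 20 (1988), 61--64.

\bibitem[ST2]{ST2} M. Scharlemann and A. Thompson, {\em Link genus and the Conway moves}, Comment. Math. Helv. 64 (1989), 527--535.

\bibitem[To]{To} I. Torisu, {\em On nugatory crossings for knots}, Topology Appl. 92 (1999), 119--129.

\end{thebibliography}
\end{document}
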